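# A short proof of Venkatesh's theorem on the reduced symplectic cohomology of disk bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Venkatesh computed the reduced symplectic cohomology of a disk subbundle of a negative line bundle from the spectrum of quantum multiplication by the first Chern class. We give a short proof of her theorem in full generality. The relevant Floer complex is glued from the complexes of nearly linear Hamiltonians, and checking this requires only the stationary Floer cylinders. The theorem then follows from a telescoping sum.

## 1. Introduction

### The theorem

Let $(M,\omega)$ be a closed symplectic manifold and $\rho:E\to M$ a Hermitian line bundle with $c_1(E)=-k[\omega]$, $k>0$. Let $r$ be the fibrewise norm. Let $\theta$ be a connection form with period $1$ on the fibre circles and $d\theta=k\rho^*\omega$. Put
$$\mu=k\pi r^2,\qquad \Omega=\rho^*\omega+d(\mu\theta).$$
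With the convention $dH=\Omega(\cdot,X_H)$, the flow of $\mu$ is the rotation $\sigma_t=e^{2\pi it}$ of the fibres. As in [V], we assume that $(E,\Omega)$ is weak⁺ monotone. The disk bundle of radius $R$ is
$$D_R=\{\mu\le a\},\qquad a=k\pi R^2 .$$

Let $\Lambda$ be the Novikov field over $\mathbb C$, with valuation $ev$ and norm $|\cdot|=e^{-ev}$. It is complete and algebraically closed. Write $\Lambda_0=\{ev\ge0\}$ and $\mathfrak m=\{ev>0\}$.

Take nondegenerate Hamiltonians $H_0\le H_1\le\cdots$ that are uniformly bounded on $D_R$ and linear in $\mu$ outside it, with positive slopes $\tau_n\to\infty$. Writing $t_+=\max(t,0)$, we have
$$\sup_n\ \sup_{S^1\times E}\big|H_n-\tau_n(\mu-a)_+\big|<\infty. \tag{1}$$
Let $SC=\bigoplus_n CF(H_n)[\mathbf q]$ be the telescope of the monotone continuation maps, with differential $\partial$ and norm $e^{-\text{action}}$. Its cohomology is $SH^*(E)$. The *reduced symplectic cohomology* is
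$$\overline{SH}{}^*(D_R)=\widehat{\ker\partial}\,\big/\,\overline{\operatorname{im}\partial},$$
the completed cocycles modulo the closure of the coboundaries. Its product is induced by the pair-of-pants product.

Let $QH^*_\lambda(E)$ be the generalized $\lambda$-eigenspace of quantum multiplication by $\rho^*c_1(E)$.

**Theorem 1** (Venkatesh [V, Theorem 1]). *The natural map $\Phi:QH^*(E)\to\overline{SH}{}^*(D_R)$ induces an isomorphism of $\Lambda$-algebras*
$$\overline{SH}{}^*(D_R)\;\cong\; QH^*(E)\Big/\bigoplus_{ev(\lambda)>k\pi R^2}QH^*_\lambda(E).$$

*Normalization.* The threshold is the area $a$ of a fibre of $D_R$. We have scaled $r$ so that $a=k\pi R^2$, as in the statement and the action estimates of [V, §4]. Read literally, the formula for $\Omega$ in [V, §3] has $\mu=\pi r^2$. That is the same symplectic manifold with $r$ rescaled, and the threshold is then $\pi R^2$, as in the last example of [V]. Only $\mu$ and $a$ enter our proof.

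### Previous work

Ritter [R1] computed $SH^*(E)$, which is the case $R=\infty$, using Seidel's rotation isomorphism [S]. Reduced Floer cohomology goes back to Groman [G]. Venkatesh treated monotone toric line bundles in her thesis and proved Theorem 1 in [V]. To my knowledge, hers is the only proof of the general statement.

Related groups have since been computed under monotonicity-type hypotheses, by describing the Floer complexes explicitly. Albers–Kang [AK] treat Rabinowitz Floer homology of circle subbundles. Dickstein–Ganor [DG] treat balls in $\mathbb{CP}^n$. Jo–Kang [JK] treat circle bundles around a divisor in a closed monotone manifold.

The hard part of Theorem 1 is that the eigenspaces with $ev(\lambda)\le a$ survive. For this, [V] uses:

- Morse–Bott cascades and triangular almost complex structures, in order to project Floer cylinders to $M$;
- a winding-number filtration, obtained from an integrated maximum principle;
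- continuation maps that commute strictly at chain level, and action estimates in chain-level Jordan bases;
- Groman's inverse limit theorem and a $\varprojlim^1$ computation.

### What is new

We replace all of this by one gluing lemma (§4) and one telescoping sum (§5, Step 3). The only inputs are basic Floer theory and Ritter's theorem. Both are also inputs in [V], and neither involves the radius.

The gluing lemma is proved in full, by reduction modulo $\mathfrak m$. I learned this device from Varolgunes's proof of the Mayer–Vietoris property [Va]. The easy inclusion (§5, Step 2) follows the idea of [V, §4.1].

Section 6, which is not needed for Theorem 1, gives a by-product. Reduced and completed symplectic cohomology of $D_R$ agree over every base. In [V, Proposition 4] this is proved for toric bases.

## 2. Standard input

Hamiltonians are nondegenerate and equal to $\tau\mu+\text{const}$ at infinity, with slope $\tau\notin\mathbb Z$. Orbits are contractible and $1$-periodic. Almost complex structures are generic and of contact type at infinity. See [HS, R1] for the foundations.

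We freely use that $\Lambda$ is complete. Thus finite-dimensional subspaces of normed $\Lambda$-spaces are closed, and linear maps on them are bounded.

### Energy and continuation

Let $u$ solve Floer's equation for a homotopy $H_s$, with input an orbit $\gamma_+$ of $H_+$ at $s=+\infty$ and output an orbit $\gamma_-$ of $H_-$. Its topological energy is
$$\mathcal E(u)=\int u^*\Omega+\int H_-(\gamma_-)\,dt-\int H_+(\gamma_+)\,dt=\iint\big(|\partial_su|^2-(\partial_sH_s)(u)\big)\,ds\,dt. \tag{2}$$
Every solution is counted with weight $\pm T^{\mathcal E(u)}$.

Let $C(H)$ be the resulting Floer complex over $\Lambda_0$, freely generated by the finitely many orbits. Give $CF(H)=C(H)\otimes\Lambda$ the maximum norm on coefficients. This is the normed complex of [V], with each generator rescaled to have action zero. Give its cohomology $HF(H)$ the quotient norm.

**(F1)** There are continuation maps $HF(H)\to HF(H')$ whenever the slope does not decrease, and they are compatible with composition. Under $C(H+c)=C(H)$, the map $HF(H)\to HF(H+c)$ is multiplication by $T^c$.

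**(F2)** Write $H\preceq H'$ if $H\le H'$ and, near each common orbit, either $H=H'$ or $H<H'$. The second condition ensures that a monotone homotopy ($\partial_sH_s\le0$) can be chosen regular. By (2), it gives a chain map $C(H)\to C(H')$ over $\Lambda_0$. These maps are unique and compatible with composition up to chain homotopies over $\Lambda_0$, which count solutions for families of monotone homotopies.

**(F3)** By (2), a solution for a monotone homotopy has $\mathcal E(u)=0$ only if $u(s,t)=\gamma(t)$ for a common orbit $\gamma$ along which $H=H'$. If $H=H'$ near $\gamma$, this stationary solution is regular and contributes $\pm1$ to the continuation map. The Floer differential counts no stationary solutions, so it vanishes modulo $\mathfrak m$.

Apply (F2) to $H<H'+c+\varepsilon$, use (F1), and let $\varepsilon\to0$. This gives
$$H\le H'+c\quad\Longrightarrow\quad HF(H)\to HF(H')\ \text{ has norm at most } e^{c}. \tag{3}$$

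### Rotation

Fix a small $\delta$ with $0<\delta<\min(1,\tau_0)$, and put
$$L=\delta\mu+\varepsilon\,\chi(\mu)\,\rho^*f .$$
Here $f$ is a Morse function on $M$, and $\chi$ equals $1$ near $0$ and vanishes for $\mu\ge a/4$. For small $\varepsilon>0$, the orbits of $L$ are the critical points of $f$ in the zero section, and they are nondegenerate. Call this set of orbits $O_0$. Let $V=HF(L)$, a finite-dimensional normed space.

The Hamiltonian $L$ is rotation invariant, and the substitution $u\mapsto\sigma_{-nt}u$ preserves the right side of (2). It therefore gives Seidel's isomorphism over $\Lambda_0$,
$$C(L+n\mu)\cong C(L). \tag{4}$$
Since $\mu$ vanishes on the zero section, this corresponds to the usual lift of $\sigma$, the one fixing constant cappings there. The substitution also identifies continuation solutions. So under (4), all the continuation maps $HF(L+n\mu)\to HF(L+(n+1)\mu)$ become one operator $A:V\to V$.

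**Ritter's theorem** ([R1, Theorem 1 and §§1.2–1.3], recalled in this form in [V, §3]). *The PSS isomorphism $QH^*(E)\cong V$ identifies $A$ with quantum multiplication by $\rho^*c_1(E)$, up to a scalar of valuation $0$. The continuation map $V\to SH^*(E)$ is a surjective homomorphism of $\Lambda$-algebras.*

We identify $V$ with $QH^*(E)$. For $x\in V$, we write $\|x\|_H$ for the norm of the image of $x$ in $HF(H)$.

## 3. The model Hamiltonians

Put $a_n=(1-2^{-n})a$ for $n\ge0$. The shells
$$S_n=\{|\mu-a_n|<2^{-n-2}a\},\qquad n\ge1,$$
have disjoint closures and lie in $\{a/4<\mu<a\}$. Let $g_n$ be a smoothing of $(\mu-a_n)_+$ that equals it outside $S_n$ and is strictly convex in $\mu$ inside $S_n$. Then
$$(\mu-a_n)_+\le g_n\le(\mu-a_{n-1})_+, \tag{5}$$
with strict inequalities in $S_n$. Define
$$L_n=L+\sum_{j=1}^n(\mu-a_j),\qquad K_n=L_{n-1}+g_n,\qquad P_N=L+\sum_{j=1}^N g_j .$$
Thus $K_n$ is a smoothing of $\max(L_{n-1},L_n)$, and $P_N$ is a smoothing of $\max(L_0,\dots,L_N)$.

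The orbits of $K_n$ in $S_n$ fill the one level set on which the slope is $n$. Make them nondegenerate by a small time-dependent perturbation of $g_n$ that is compactly supported in $S_n$ and preserves (5). Call the resulting set of orbits $O_n$.

Outside the shells and $\{\mu<a/4\}$, all slopes lie in $\delta+\mathbb Z$, so there are no orbits. Also $P_N=K_n$ on $S_n$ for $n\le N$. We obtain the following table.

| Hamiltonian | orbits | near the zero section it equals |
|---|---|---|
| $L_n$ | $O_0$ | $L_n$ |
| $K_n$ | $O_0\sqcup O_n$ | $L_{n-1}$ |
| $P_N$ | $O_0\sqcup O_1\sqcup\dots\sqcup O_N$ | $L_0$ |

Near the zero section, $L_0>L_1>L_2>\cdots$. Together with (5), this gives
$$L_{n-1}\preceq K_n,\qquad L_n\preceq K_n,\qquad K_n\preceq P_N,\qquad K_n<L_n+a\qquad(1\le n\le N). \tag{6}$$
The last inequality holds because $K_n\le L_{n-1}+\mu=L_n+a_n$.

By (5), the sum $\sum_{j\le N}g_j$ lies between $N(\mu-a)_+$ and $N(\mu-a)_++2a$. So the $P_N$ also satisfy (1), with slopes $N+\delta$. Hence there is a constant $c_0$ such that
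$$\text{each }H_m\text{ lies below some }P_N+c_0,\quad\text{and each }P_N\text{ lies below some }H_m+c_0. \tag{7}$$

Finally, $L_n=L+n(\mu-a)+a_n$. So (4) identifies $C(L_n)$ with $C(L)$, and $HF(L_n)$ isometrically with $V$. By (F1), for $j\le n$,
$$HF(L_j)\to HF(L_n)\ \text{ is }\ T^{a_n-a_j}B^{\,n-j},\qquad\text{where } B=T^{-a}A. \tag{8}$$

*Remark.* The shape of the $H_m$ enters the proof only through (7). The particular family in [V, §3.1.2] contains an extra term, the radial coordinate times a fixed small function on $M$. After small nondegenerate perturbations it also satisfies (7), and continuation maps for such Hamiltonians exist by [R2, Appendix C]. So the proof covers that family too.

## 4. The gluing lemma

Fix $N\ge1$. By (6) we have continuation maps
$$i_n:C(L_n)\to C(K_n),\qquad j_n:C(L_n)\to C(K_{n+1}),\qquad p_n:C(K_n)\to C(P_N).$$
They assemble into
$$\bigoplus_{n=1}^{N-1}C(L_n)\xrightarrow{\ \Delta=\sum(i_n-j_n)\ }\bigoplus_{n=1}^{N}C(K_n)\xrightarrow{\ p=\sum p_n\ }C(P_N). \tag{9}$$

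**Lemma.** *With coefficients in any $\Lambda_0$-module, the maps induced by $\Delta$ and $p$ fit into a long exact sequence of the cohomologies of the three complexes in (9).*

*Proof.* By (F2), both $p_ni_n$ and $p_{n+1}j_n$ are homotopic to the continuation map $C(L_n)\to C(P_N)$. So $p\Delta=\partial h+h\partial$, where $h$ counts solutions for monotone homotopies from the $L_n$, $n\ge1$, to $P_N$. Give the direct sum of the three terms of (9) the differential
$$D(X,Y,Z)=(\partial X,\ \Delta X-\partial Y,\ -hX+pY+\partial Z).$$
This is the cone of a chain map $\operatorname{Cone}(\Delta)\to C(P_N)$ extending $p$. It suffices to show that it is contractible.

Reduce $D$ modulo $\mathfrak m$. By (F3), the only surviving entries come from common orbits along which the two Hamiltonians agree. By the table, these are:

- $j_n$, from the copy of $O_0$ in $C(L_n)$ to the copy in $C(K_{n+1})$, for $1\le n<N$;
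- $p_1$, from the copy of $O_0$ in $C(K_1)$ to the copy in $C(P_N)$;
- $p_n$, from the copy of $O_n$ in $C(K_n)$ to the copy in $C(P_N)$, for $1\le n\le N$.

In each case the Hamiltonians agree near the orbit, so the entry is $\gamma\mapsto\pm\gamma$. Every generator occurs exactly once in this list. The reduced complex is therefore a direct sum of copies of $\mathbb C\xrightarrow{\pm1}\mathbb C$, and it has a contracting homotopy.

Lift that homotopy to a $\Lambda_0$-linear map $\kappa$. The chain map $D\kappa+\kappa D$ is a finite matrix congruent to the identity modulo $\mathfrak m$, so it is invertible. It is also null-homotopic. Hence the complex is contractible. ∎

## 5. Proof of Theorem 1

Write $V=V_>\oplus V_\le$, where $V_>$ is the sum of the $QH^*_\lambda(E)$ with $ev(\lambda)>a$, and $V_\le$ is the sum of the others. Let $\Pi$ be the projection onto $V_\le$.

By Ritter's theorem, the eigenvalues of $B$ have norm $<1$ on $V_>$ and norm $\ge1$ on $V_\le$. If $\nu$ is a scalar and $U^d=0$, then $(\nu+U)^n=\sum_{j<d}\binom nj\nu^{n-j}U^j$ for $n\ge d$, and integers have norm at most $1$. Applying this to $B$ or $B^{-1}$ on each generalized eigenspace gives
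$$B^n\to0\ \text{ on }V_>,\qquad \sup_{n\ge0}\|B^{-n}\Pi\|<\infty. \tag{10}$$
This includes the borderline case $ev(\lambda)=a$.

### Step 1. $\Phi$ is a surjective algebra map with kernel $\{x:\inf_N\|x\|_{P_N}=0\}$

The map $\Phi$ is the composite $V\to SH^*(E)\to\overline{SH}{}^*(D_R)$. The first map is a surjective algebra map by Ritter's theorem. The second is multiplicative and has dense image, by definition. The image of $\Phi$ is thus dense and finite-dimensional, so $\Phi$ is onto.

We have $\Phi(x)=0$ exactly when $x$ has representatives of arbitrarily small norm in $SC$. This certainly holds if $\inf_m\|x\|_{H_m}=0$.

Conversely, let $X\in SC$ represent $x$. Write $X=X_0+\partial Y$, where $X_0\in CF(H_0)$ represents $x$. For large $m$, both $X$ and $Y$ lie in the finite telescope ending at $CF(H_m)$. Map this finite telescope to $CF(H_m)$ by killing the $\mathbf q$-terms and applying continuation maps to the other terms. This is a chain map of norm at most $1$, so $\|x\|_{H_m}\le\|X\|$.

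Thus $\ker\Phi=\{x:\inf_m\|x\|_{H_m}=0\}$. By (3) and (7), we may replace the $H_m$ by the $P_N$.

### Step 2. $V_>\subset\ker\Phi$

Let $x\in V_>$. Since $L_N\le P_N$, formulas (3), (8) and (10) give
$$\|x\|_{P_N}\le\|x\|_{L_N}=\|T^{a_N}B^Nx\|\longrightarrow0 .$$

### Step 3. $\ker\Phi\subset V_>$

We use the lemma with coefficients in $\Lambda/\Lambda_0$. Put
$$Q(H)=H^*\big(CF(H)/C(H)\big),$$
and write $v\mapsto[v]$ for the natural map $HF(H)\to Q(H)$. Thus $[v]=0$ exactly when $v$ has a representative of norm at most $1$.

Since $CF(L)$ is finite-dimensional, there is $\beta\ge0$ such that every coboundary $b\in CF(L)$ has a primitive of norm at most $e^\beta\|b\|$. (The least such $\beta$ is Usher's boundary depth [U].) By (4), the same $\beta$ works for every $L_n$. It follows that
$$\text{for each }y\in Q(L_n)\text{ there is }v\in HF(L_n)\text{ with }[v]=T^\beta y. \tag{11}$$
Indeed, represent $y$ by $Y$ with $\|\partial Y\|\le1$. Choose $Y'$ with $\partial Y'=\partial Y$ and $\|Y'\|\le e^\beta$, and let $v$ be the class of $T^\beta(Y-Y')$.

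Now suppose that $\|x\|_{P_N}<1$ for some $N\ge1$. We bound $\|\Pi x\|$ by a constant independent of $x$ and $N$.

Put $y_0=[x]\in Q(L_0)$. Its image in $Q(P_N)$ is zero, so $p$ kills $(j_0y_0,0,\dots,0)$. By the lemma, this element equals $\Delta(y_1,\dots,y_{N-1})$ for some $y_n\in Q(L_n)$. Setting $y_N=0$, this says:
$$y_{n-1}\text{ and }y_n\text{ have the same image in }Q(K_n),\qquad 1\le n\le N.$$
By (6), they then have the same image in $Q(L_n+a)$.

By (11), choose $v_n\in HF(L_n)=V$ with $[v_n]=T^\beta y_n$, taking $v_0=T^\beta x$ and $v_N=0$. Let
$$w_n=T^{a_n-a_{n-1}}Bv_{n-1}-v_n\in HF(L_n).$$
By (8), this is the continuation image of $v_{n-1}$ minus $v_n$. Its image $T^aw_n\in HF(L_n+a)$ therefore vanishes in $Q(L_n+a)$. Hence
$$\|w_n\|\le e^a .$$

Project to $V_\le$, where $B$ is invertible, and telescope:
$$\sum_{n=1}^NT^{-a_n}B^{-n}\Pi w_n=\sum_{n=1}^N\Big(T^{-a_{n-1}}B^{-(n-1)}\Pi v_{n-1}-T^{-a_n}B^{-n}\Pi v_n\Big)=T^\beta\,\Pi x .$$
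The norm of a sum is at most the largest norm of its terms, and $a_n<a$. So
$$\|\Pi x\|\le e^{\beta+2a}\sup_{n\ge0}\|B^{-n}\Pi\|=:c_1,$$
which is finite by (10).

Finally, let $x\in\ker\Phi$. By Step 1, for every $t\in\mathbb R$ there is $N\ge 1$ with $\|T^{-t}x\|_{P_N}<1$. Hence $e^t\|\Pi x\|\le c_1$ for all $t$. So $\Pi x=0$, that is, $x\in V_>$.

Thus $\Phi$ is a surjective algebra map with kernel $V_>$. This proves Theorem 1. ∎

## 6. A by-product: reduced equals completed

Let $(\widehat{SC},\hat\partial)$ be the completion of $(SC,\partial)$. The *completed* symplectic cohomology of [V] is $\widehat{SH}{}^*(D_R)=\ker\hat\partial\big/\overline{\operatorname{im}\hat\partial}$.

**Theorem 2.** *Under the hypotheses of Theorem 1, $\ \overline{SH}{}^*(D_R)=\widehat{SH}{}^*(D_R)=H^*(\widehat{SC})$.*

*Proof.* Write $G(H)=H^*(C(H))$. Its torsion is the kernel of $G(H)\to HF(H)$. We first show that one power of $T$ kills the torsion of every $G(P_N)$. Continuation maps are omitted from the notation.

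The torsion of $G(L_n)$ is killed by $T^\beta$. Since $K_n-a<L_n\preceq K_n$, multiplication by $T^a$ on $G(K_n)$ factors through $G(L_n)$. So $T^{a+\beta}$ kills the torsion of $G(K_n)$.

Let $z\in G(P_N)$ be torsion. By the long exact sequence of the lemma, $T^\beta z$ comes from $\bigoplus G(K_n)$. Hence
$$T^{a+\beta}z=w_1+\dots+w_N\quad\text{with }w_n\in G(L_n).$$
Put $v_n=w_1+\dots+w_n\in HF(L_n)$. Then $v_0=0$. Also $v_N=0$, because $L_N$ and $P_N$ have the same slope, so that $HF(L_N)\to HF(P_N)$ is an isomorphism. By (8),
$$v_n=\sum_{j\le n}T^{a_n-a_j}B^{n-j}(1-\Pi)w_j-\sum_{j>n}T^{a_n-a_j}B^{n-j}\Pi w_j .$$
By (10), $\|v_n\|<e^c$ for a constant $c\ge0$ independent of $n$, $N$ and $z$.

Lift $T^cv_n$ to $u_n\in G(L_n)$, with $u_0=0$ and $u_N=0$. Then $T^cw_n-u_n+u_{n-1}$ is torsion in $G(K_n)$. Multiplying by $T^{a+\beta}$ and summing in $G(P_N)$ gives $T^{2a+2\beta+c}z=0$.

By (7), a fixed power $T^b$ then kills the torsion of $\varinjlim G(H_m)$, which is the cohomology of the unit ball of $SC$. After rescaling, this says that every coboundary $X\in SC$ has a primitive of norm at most $e^b\|X\|$.

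Suppose $\hat\partial X=0$, and choose $X_i\in SC$ converging to $X$. Then $\partial X_i\to0$, and subtracting small primitives turns the $X_i$ into cocycles converging to $X$. So $\ker\hat\partial=\widehat{\ker\partial}$. An element of $\overline{\operatorname{im}\partial}$ is a convergent series of coboundaries, and the series of their small primitives also converges. So $\operatorname{im}\hat\partial=\overline{\operatorname{im}\partial}$. The three groups therefore coincide. ∎
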